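\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\CLIQUE}{\mathsf{CONGESTED}\text{-}\mathsf{CLIQUE}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\last}{\operatorname{end}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Expect}{\mathbf{E}}

\title{Distributed Router Decomposition and Nearly Optimal Clique Enumeration in a Constant Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

A \emph{router} in a network is a set of vertices that can talk to one another as if they were pairwise adjacent, each at a rate proportional to its degree. Routers are usually obtained from an expander decomposition, by algorithms that take at least logarithmically many rounds however large the messages are. We show that a \emph{constant} number of rounds suffices, on every graph, once messages have polynomial size.

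Specifically, for every $\epsilon>0$ we give a randomized algorithm with $2^{O(1/\epsilon^2)}$ rounds and messages of $n^{\epsilon}$ words that covers all but a polynomially small fraction of the edges by routers. Each vertex lies in at most $n^{\epsilon}$ of them, and routing in all of them at once has the same cost as the construction.

As a consequence, all triangles can be enumerated in $O(1)$ rounds with messages of $n^{1/3+\epsilon}$ words, and all $p$-cliques with messages of $n^{1-2/p+\epsilon}$ words. The exponents $1/3$ and $1-2/p$ are optimal even in $\CLIQUE$. The known algorithms with these exponents need $\Omega(\log n)$ rounds. We also show that a superconstant round lower bound for triangle detection, which is known for every subpolynomial message size, cannot be proved for any polynomial message size without proving lower bounds for constant-depth threshold circuits.

The construction uses no sparse cuts, flows, or mixing times. Its main tool is a hierarchy of random links that is built by routing sample requests, so that a new request is statistically indistinguishable from a link that already exists.

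\newpage
\section{Introduction}

This paper asks how many rounds of interaction the expander method for distributed graph algorithms really needs. The method has two steps. An \emph{expander decomposition} splits the network into well-connected clusters that contain most of the edges. \emph{Expander routing}~\cite{GKS17} then lets each cluster act as a complete network. Chang, Pettie, and Zhang~\cite{CPZ19} introduced the method for triangle problems. Chang and Saranurak~\cite{CS19} improved both steps and enumerated all triangles in $\tilde{O}(n^{1/3})$ rounds of $\CONGEST$, which is optimal up to a polylogarithmic factor~\cite{IL17,PRS18}.

That result determines how much information has to cross an edge. It leaves open how far the information has to travel, and how many times the vertices have to interact. With unbounded messages, triangle enumeration takes a single round. Yet the nearly optimal algorithms run walks or flows of length $\Omega(\log n)$, so larger messages do not bring them down to constant time. Recent lower bounds show that long chains of interaction are sometimes unavoidable: even triangle detection needs superconstantly many rounds whenever messages have subpolynomial size~\cite{AS25,DW26}.

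We show that the picture changes at polynomial message size. There, both steps of the expander method can be done in a constant number of rounds, and so can nearly optimal enumeration.

\paragraph{The $\CONGEST$ Model.}
The network is a simple graph $G=(V,E)$ with at most $n$ vertices, not necessarily connected. Each vertex knows $n$, has a unique identifier of $O(\log n)$ bits, and has private random bits. There is no shared randomness, and local computation is free. A \emph{word} is a string of $O(\log n)$ bits. An algorithm has \emph{bandwidth} $B$ if, in each synchronous round, each vertex sends at most $B$ words to each neighbor. The usual $\CONGEST$ model is the case $B=1$. In $\CLIQUE$, every pair of vertices may communicate.

An event holds \emph{with high probability} (w.h.p.) if it fails with probability $O(n^{-c})$, where $c\geq 1$ is any constant fixed in advance. Hidden constants may depend on $c$. Except in bounds on the number of rounds, they may also depend on the other constant parameters. We assume that $n$ is large in terms of these parameters. The notation $\tilde{O}(\cdot)$ suppresses factors polylogarithmic in $n$.

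\paragraph{Terminology.}
For $C\subseteq V$ let $\vol(C)=\sum_{v\in C}\deg(v)$. A \emph{port} of $v$ is a pair $(v,e)$ with $v\in e\in E$. The set of all ports is $\Omega$, so $|\Omega|=2|E|\leq n^2$. A \emph{cluster} is a vertex set with an $O(1)$-word identifier known to its members. It \emph{covers} the edges that have both endpoints in it.

Given a family of clusters and an integer $1\leq T\leq n^2$, we consider two tasks. Each is to be solved in all clusters at once, and the stated bounds apply to each cluster separately. Names, weights, and messages have $O(1)$ words.
\begin{description}
\item[Routing with load $T$.] Each message is addressed by name to a \emph{mailbox} owned by one member of the cluster. Each member $v$ owns at most $T\deg(v)$ mailboxes, and is the source and the destination of at most $T\deg(v)$ messages. All messages must be delivered. Addressing by vertex identifier is a special case.
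\item[Prefix sums with load $T$.] Each member $v$ holds at most $T\deg(v)$ items, each with a name and an integer weight. The items of the cluster that have a given name form a \emph{group}, ordered by the identifier of the holder and then by a local index. Each item must learn the total weight of its group, and the total weight of the items that precede it in the group.
\end{description}

\paragraph{Router Decomposition.}
Our main result is the following.

\begin{restatable}{theorem}{restatemain}\label{thm-main}
For every constant $\epsilon\in(0,1)$ there are $r=2^{O(1/\epsilon^2)}$ and $\gamma=2^{-O(1/\epsilon^2)}\leq\epsilon$ with the following property. On any graph, an $r$-round algorithm with bandwidth $n^{\epsilon}$ computes a family of clusters such that, w.h.p.,
\begin{itemize}
\item each vertex belongs to at most $n^{\epsilon}$ clusters;
\item at most $n^{-\gamma}|E|$ edges are covered by no cluster;
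\item any instance of routing or prefix sums with load $T$ can afterwards be solved in $r$ rounds with bandwidth $Tn^{\epsilon}$, w.h.p.
\end{itemize}
\end{restatable}

Theorem~\ref{thm-main} is proved in Section~\ref{sect-router}. Unlike the parts of an ordinary expander decomposition, these clusters overlap, and they may route through edges outside themselves. Polynomial overlap is necessary. A cluster that routes in $r$ rounds lies in a ball of radius $r$. If the girth exceeds $2r+1$, such a cluster $C$ covers fewer than $|C|$ edges. There are graphs of this girth with $n^{1+\Omega(1/r)}$ edges, and covering half of their edges forces overlap $n^{\Omega(1/r)}$.

\paragraph{Distributed Triangle and Clique Finding.}
In \emph{$K_p$ enumeration}, every clique on $p$ vertices must be output by some vertex, which need not belong to it. The product of the number of rounds and the bandwidth must be $\tilde{\Omega}(n^{1-2/p})$, even in $\CLIQUE$~\cite{IL17,PRS18,FGKO18}. With one-word messages this bound is attained in $\CLIQUE$~\cite{DLP12}. It is attained in $\CONGEST$ for $p=3$~\cite{CS19} and for $p\geq4$~\cite{CCLL21}, up to polylogarithmic factors, and there are deterministic versions~\cite{CLV22,CHS24}. At the other extreme, a one-round algorithm needs nearly linear bandwidth just to detect a triangle~\cite{ACKL20,FGKO18}. We show that constantly many rounds already give the optimal exponent.

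\begin{restatable}{theorem}{restateclique}\label{thm-clique}
For all constants $p\geq3$ and $\epsilon\in(0,1)$, $K_p$ enumeration can be solved on any graph in $2^{O(1/\epsilon^2)}$ rounds with bandwidth $O(n^{1-2/p+\epsilon})$, w.h.p.
\end{restatable}

Theorem~\ref{thm-clique} is proved in Section~\ref{sect-clique}. Chang and Saranurak~\cite{CS19} observed that links between non-adjacent vertices do not help triangle enumeration. By Theorem~\ref{thm-clique} this remains true at every bandwidth, up to a factor $n^{\epsilon}$ in the bandwidth and a constant factor in the rounds. Moreover, no information needs to travel more than a constant distance.

In \emph{triangle detection}, some vertex must accept if and only if the graph has a triangle. Assadi and Sundaresan~\cite{AS25} proved that $\Omega(\log\log n)$ rounds are needed in $\CONGEST$. Danieli and Waizer~\cite{DW26} improved this to $\Omega(\log n/\log(B\log n))$ rounds for every bandwidth $B\leq n^{o(1)}$. Our last result is a barrier to extending this superconstant bound to larger $B$. In its statement, a \emph{triangle circuit} for length $N$ reads a list of $N$ edges with endpoints in $\{1,\ldots,2N\}$, possibly with repetitions, and decides whether they contain a triangle. Its gates may be arbitrary symmetric functions of unbounded fan-in, such as majority and modular gates.

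\begin{restatable}{theorem}{restatecircuit}\label{thm-circuit}
Let $\epsilon\in(0,1)$ and $h\geq 1$ be constants. Suppose that there are triangle circuits of depth $h$ with $O(N^{1+\epsilon})$ wires. Then triangle detection can be solved on any graph in $h\cdot2^{O(1/\epsilon^2)}$ rounds with bandwidth $O(n^{3\epsilon})$, w.h.p.
\end{restatable}

Theorem~\ref{thm-circuit} is proved in Section~\ref{sect-circuit}. A superconstant round lower bound at any polynomial bandwidth would thus give an $N^{1+\Omega(1)}$ wire lower bound whose exponent does not depend on the depth. In the classical lower bound for threshold circuits, the exponent tends to $1$ as the depth grows~\cite{IPS97}. Earlier barriers of this type concern superconstant bounds in $\CLIQUE$~\cite{DKO14} and far larger round bounds in $\CONGEST$~\cite{EFFKO22,AS25}.

These results concern the number of rounds and the locality. With one-word messages, Theorem~\ref{thm-clique} does not improve the $\tilde{O}(n^{1/3})$ bound of~\cite{CS19}, and we do not determine the complexity of triangle detection.

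\subsection{Prior Work on Expander Decomposition and Routing}

After~\cite{CPZ19,CS19}, the cost of a randomized expander decomposition in $\CONGEST$ was reduced to polylogarithmically many rounds~\cite{CS20,CMPS25}. In the centralized setting, the trade-off between expansion and the number of removed edges is now nearly tight~\cite{BJS26,Anand26}.

Ghaffari, Kuhn, and Su~\cite{GKS17} showed how to route on an expander through a hierarchy of random virtual graphs. Their algorithm was made faster in~\cite{GL18} and deterministic in~\cite{CS20,CHS24}. The randomized algorithms take at least as many rounds as the mixing time.

The objects closest to ours are the length-constrained expanders of Haeupler, R\"{a}cke, and Ghaffari~\cite{HRG22} and the router decompositions of Chuzhoy and Parter~\cite{CP26}. The term ``router'' comes from this line of work. So does the observation that paths of constant length can be bought with congestion $n^{\epsilon}$. The algorithms there are built on iterative procedures such as cut-matching games and length-constrained flows; see also~\cite{HHT24}. What is new in Theorem~\ref{thm-main} is that such a structure can be \emph{found and used} in constantly many rounds.

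\subsection{Technical Overview}

The usual order is to find the clusters first and then to build a routing scheme in each. We reverse it. We build one routing scheme for the whole graph, and then read the clusters off it.

\paragraph{Rendezvous Maps.}
Suppose that two tokens start at the two ends of an edge and carry the same random key. We want them to meet, and we want tokens with different keys to be spread evenly over the network. Give every port a random address, and let a token correct one digit of its current address per level, as in~\cite{PRR97,GKS17}. This requires links between ports whose addresses share a prefix. On an expander the links come from random walks.

We obtain them from \emph{sample requests}. Two sample tokens are routed through the levels built so far, and the walk that now joins them becomes a link. The lengths triple at each level, in the manner of the recursive algorithms for short cycle decomposition~\cite{CGPSSW18,PY19}.

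On a general graph a token may get stuck, because its port has too few distinct neighbors. This turns out to be harmless. A real request is distributed like a sample. If many samples have produced only a few distinct neighbors, then the partner of the token is very likely to be at one of them. This is the leave-one-out argument of Good and Turing~\cite{Good53}, and it replaces every use of expansion.

To state the result, let $a=(u,\{u,v\})$ be a port. A \emph{request of $a$} is a random pair of ports $(x,z)$ chosen as follows. The port $z$ is a uniform port of $u$. Independently, $x$ is a uniform port of $u$ with probability $1/2$, and a uniform port of $v$ otherwise.

\begin{restatable}[Rendezvous maps]{theorem}{restatemaps}\label{thm-maps}
Let $L\geq1$ be a constant integer, let $K$ be the least power of two with $K^L\geq n^2$, and let $\gamma=1/(L^22^L)$. Call the elements of $[K]^L$ \emph{keys}. There is an $O(3^L)$-round algorithm, which w.h.p.\ uses bandwidth $O(K^3)$, that determines a port $h_\kappa(x)$ and a set of ports $\Phi_\kappa(x)$ for every key $\kappa$ and port $x$. Afterwards $x$ can \emph{spray} a token with key $\kappa$, which takes a copy of it to every port of $\Phi_\kappa(x)$ along a walk of length $O(3^L)$. The following hold.
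\begin{description}
\item[Meeting.] For every fixed key $\kappa$,
\[
\sum_{a\in\Omega}\Prob\left[h_\kappa(z)\notin\Phi_\kappa(x)\right]=O(n^{-2\gamma}\log n)\cdot|E|,
\]
where the probability is over the algorithm and an independent request $(x,z)$ of $a$.
\item[Symmetry.] Let $g$ act on keys by applying a permutation of $[K]$ to each coordinate. Then $(h_{g\kappa},\Phi_{g\kappa})_\kappa$ and $(h_\kappa,\Phi_\kappa)_\kappa$ have the same distribution.
\item[Load.] W.h.p., every set $\Phi_\kappa(x)$ has size $O(K^2)$, and every spray makes $O(K^2)$ edge traversals. Moreover, if each port sprays one token with a uniform key, then each edge is traversed $O(K^7)$ times in expectation over the keys.
\item[Lookup.] W.h.p.\ the following is possible. Given a key $\kappa$ known to all, and a string of $b\geq1$ words at each port, every port $x$ learns $\Phi_\kappa(x)$ and the strings of its elements in $O(3^L)$ rounds with bandwidth $O(bK^5)$.
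\end{description}
\end{restatable}

Theorem~\ref{thm-maps} is proved in Appendix~\ref{sect-maps}.

\paragraph{From Rendezvous to Clusters.}
Theorem~\ref{thm-maps} serves most adjacent pairs, whereas a router must serve all pairs in a cluster. We fix constantly many keys, and put ports together if they reach a common port under each of them. This is the concatenation step of locality-sensitive hashing~\cite{IM98}. Two ports that meet under all the fixed keys are very unlikely to meet under only a tiny fraction of all keys. Hence \emph{every} pair in a cluster can communicate by trying a small number of random keys.

\paragraph{Clique Enumeration.}
Inside a cluster we use the partitioning method of Dolev, Lenzen, and Peled~\cite{DLP12}. For $p\geq4$ we follow Censor-Hillel, Chang, Le Gall, and Leitersdorf~\cite{CCLL21} in importing the edges that lie outside the cluster. Each phase leaves only a polynomially small fraction of the edges or of the vertices, so the number of phases is constant.

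\section{Router Decomposition}\label{sect-router}

In this section we derive Theorem~\ref{thm-main} from Theorem~\ref{thm-maps}.

\restatemain*

We use the parameters
\[
\delta=\epsilon/5,\qquad k=\lceil(c+5)/\delta\rceil,\qquad L=\lceil4k/\delta\rceil=O(1/\epsilon^2),
\]
and take $K$ and $\gamma$ from Theorem~\ref{thm-maps}. Since $K=\Theta(n^{2/L})$, we have $K^{2k}=O(n^{\delta})$. In particular $K^7=O(n^{\delta})$. For $1\leq j\leq k$, let $\kappa^j$ be the key $(j,\ldots,j)$.

\paragraph{Algorithm.}
We run $\Theta(\log n)$ independent copies of the following procedure in parallel, and output the clusters of all copies.

\begin{framed}
\noindent{\bf Algorithm} $\mathtt{Clusters}$
\begin{enumerate}
\item Build the rendezvous maps of Theorem~\ref{thm-maps}.
\item By the lookup property, each port $x$ learns $\Phi_{\kappa^1}(x),\ldots,\Phi_{\kappa^k}(x)$.
\item A \emph{label} is a tuple $y=(y_1,\ldots,y_k)\in\Omega^k$. The port $x$ \emph{carries} $y$ if $y_j\in\Phi_{\kappa^j}(x)$ for every $j$.
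\item A non-isolated vertex joins the cluster $C_y$ if at least half of its ports carry $y$.
\end{enumerate}
\end{framed}

The identifier of a cluster is its label together with the index of the copy. Below we analyze one copy unless stated otherwise.

\paragraph{Overlap.}
By the load property, each port carries $O(K^{2k})=O(n^{\delta})$ labels. A vertex belongs to at most twice as many clusters. Over all copies, the overlap is $O(n^{\delta}\log n)\leq n^{\epsilon}$.

\paragraph{Number of Uncovered Edges.}
For a port $z$, let $y(z)=(h_{\kappa^1}(z),\ldots,h_{\kappa^k}(z))$. Fix the maps and a port $a=(u,\{u,v\})$. Let $F_a$ be the probability, over a request $(x,z)$ of $a$, that $x$ does not carry $y(z)$.

Suppose that $F_a\leq1/4$. Then the same bound holds conditionally on some value of $z$. For that $z$, at most half of the ports of $u$ and at most half of the ports of $v$ fail to carry $y(z)$. Hence $C_{y(z)}$ covers $\{u,v\}$.

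The number of uncovered edges is therefore at most $4\sum_aF_a$. By the meeting property and a union bound over the $k$ keys, its expectation is $O(n^{-2\gamma}\log n)|E|$. By Markov's inequality, each copy leaves at most $n^{-\gamma}|E|$ edges uncovered with probability at least $1/2$. W.h.p.\ some copy does.

\paragraph{Communication Inside a Cluster.}
For ports $x$ and $x'$, let $M(x,x')$ be the set of keys $\kappa$ with $\Phi_\kappa(x)\cap\Phi_\kappa(x')\neq\emptyset$.

\begin{lemma}\label{lem-pairs}
W.h.p., any two ports $x,x'$ that carry a common label satisfy $|M(x,x')|\geq n^{-\delta}K^L$.
\end{lemma}
\begin{proof}
Fix $x$ and $x'$, and write $M=M(x,x')$. Call $M$ \emph{small} if $|M|<n^{-\delta}K^L$. If the two ports carry a common label, then $\kappa^1,\ldots,\kappa^k\in M$. Let $g$ consist of $L$ uniform permutations of $[K]$, independent of each other and of the maps. By the symmetry property,
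\[
\Prob\left[M\text{ is small and }\kappa^1,\ldots,\kappa^k\in M\right]
=\Prob\left[M\text{ is small and }g\kappa^1,\ldots,g\kappa^k\in M\right].
\]
The keys $g\kappa^1,\ldots,g\kappa^k$ are distributed as $k$ independent uniform keys conditioned on being pairwise different in every coordinate. That condition has probability at least $1-Lk^2/K\geq1/2$. So the right-hand side is at most $2n^{-\delta k}\leq2n^{-c-5}$. Now take a union bound over at most $n^4$ pairs and over all copies.
\end{proof}

Let $b=\lceil n^{\delta}\rceil$. In an \emph{exchange with load $T$}, each vertex $v$ holds at most $T\deg(v)$ items for each of its clusters. An item has a name and a payload of $O(1)$ words, and at most $b$ items of a cluster share a name. Each item must learn the payloads of all items with its name in its cluster.

\begin{lemma}\label{lem-exchange}
Fix maps that satisfy the load and lookup properties and the conclusion of Lemma~\ref{lem-pairs}. Then any exchange with load $T$ can be done in $O(3^L)$ rounds with bandwidth $\tilde{O}(Tn^{4\delta})$, w.h.p.
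\end{lemma}
\begin{proof}
Let $R=\Theta(n^{\delta}\log n)$ and $w=\Theta(\log n)$, with sufficiently large constants. Each port draws $R$ fresh independent hash functions from a $w$-wise independent family that maps pairs (label, name) to uniform keys. Such a function is described by $O(w)$ words. The cluster $C_y$ uses the functions $f_1,\ldots,f_R$ of the port $y_1$. Every port that carries $y$ learns them by one lookup with the key $\kappa^1$, using bandwidth $\tilde{O}(n^{2\delta})$.

Each member of $C_y$ divides its items for $C_y$ evenly among its ports that carry $y$. Such a port gets at most $2T$ of them, so every port has $O(Tn^{\delta})$ items in total. An item with name $s$ is sprayed $R$ times, with the keys $f_1(y,s),\ldots,f_R(y,s)$. Tokens record their walks. A port that receives a token replies along the reversed walk. The reply lists the at most $b$ payloads that this port received with the same label and name.

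\emph{Correctness.} Consider two items with the same label and name, placed at ports $x$ and $x'$. They learn each other's payloads if one of their $R$ keys lies in $M(x,x')$. These keys are independent and uniform, so this fails with probability at most $(1-n^{-\delta})^R$. There are polynomially many pairs, so w.h.p.\ all succeed.

\emph{Bandwidth.} Fix an edge $e$ and an index $j\leq R$. Let $X_{y,s}$ be the number of traversals of $e$ by the $j$th sprays of the items with label $y$ and name $s$. These variables are $w$-wise independent. By the load property, each is at most some $U=O(bK^2)$, and their sum $X$ has mean $\mu=O(Tn^{\delta}K^7)$.

Expand $\Expect[X^w]$ one factor at a time. A new factor either repeats one of fewer than $w$ earlier variables, and then contributes at most $U$, or is independent of them. Hence $\Expect[X^w]\leq(\mu+wU)^w$, and $\Prob[X>2(\mu+wU)]\leq2^{-w}$.

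Thus w.h.p.\ $X=\tilde{O}(Tn^{2\delta})$ for all $e$ and $j$. Multiplying by $R$ and by the length $O(b)$ of a reply gives the claim.
\end{proof}

\paragraph{Prefix Sums.}
Identify each item by the identifier of its holder followed by its local index. This is a string of $J=O(1/\delta)$ digits in base $b$. Consider the trie formed by the identifiers of one group. Each node of the trie will have a \emph{leader}, an item below it that knows the total weight below it. A leaf is its own leader.

For $j=J-1,\ldots,0$, the leaders of the nodes at depth $j+1$ perform an exchange. A leader's name consists of the name of its group and the first $j$ digits of its identifier, so at most $b$ leaders share a name. Its payload is its identifier and its total. Each leader thereby learns the totals of its siblings. The leader of the first sibling becomes the leader of the parent.

We then repeat these exchanges in the opposite order. The leader of a node announces the total weight of the group and the total weight to the left of the node. The leader of each child adds to the latter the totals of its earlier siblings. After $2J$ exchanges with load $T$, every item has its answer.

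\paragraph{Routing.}
Each message becomes an item of weight $1$ named after its mailbox, and the owner of the mailbox adds an item of weight $0$. One prefix sum gives each message its rank, and tells the owner how many messages to expect.

For the second prefix sum, a message is named by its mailbox and rank, and its weight encodes its content. The owner adds an item of weight $0$ under each of these names, and reads the content from the total. Both instances have load $O(T)$.

\paragraph{Round Complexity.}
The construction takes $O(k3^L)$ rounds with bandwidth $\tilde{O}(K^5)$. Either task takes $O(3^L/\delta)$ rounds with bandwidth $\tilde{O}(Tn^{4\delta})\leq Tn^{\epsilon}$, counting all copies. Since $L=O(1/\epsilon^2)$, Theorem~\ref{thm-main} follows.

\section{Clique Enumeration}\label{sect-clique}

\restateclique*

Let $\tau=n^{1-2/p}$. We give an algorithm with bandwidth $O(\tau n^{5\epsilon})$ for $\epsilon<1/5$; the theorem follows by rescaling $\epsilon$. Let $r$ and $\gamma$ be as in Theorem~\ref{thm-main}.

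We use two kinds of basic operations. First, a vertex can learn all edges among a set $S$ of its neighbors in two rounds with bandwidth $O(|S|)$. It sends $S$ to each vertex of $S$, which replies with its own neighbors in $S$. We call this a \emph{direct query}.

Second, with $O(1)$ prefix sums a cluster can count and number its items, remove duplicates, or broadcast $O(1)$ words. In particular, it can number the ports of its members from $0$ to $\vol(C)-1$. It can then \emph{spread} a set of items evenly, by routing the $i$th item to port $i\bmod\vol(C)$.

The algorithm repeatedly deletes edges whose cliques have all been listed. The next lemma describes one phase. Its degrees and volumes refer to the current graph $H$, and only edges of $H$ are used for communication.

\begin{lemma}\label{lem-phase}
Suppose that all vertices know numbers $m$ and $d$ such that $|E(H)|\leq m\leq dn^{1+\epsilon}$ and $d\geq\tau$. In $O(r)$ rounds with bandwidth $O(\tau n^{5\epsilon})$, we can w.h.p.\ mark a set of edges and list every $K_p$ of $H$ that contains a marked edge. Among the edges whose endpoints both have degree at least $d$, only $O(mn^{-\gamma})$ are left unmarked.
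\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm-main} to $H$, and remove from every cluster its members of degree less than $d$. Each cluster $C$ computes $|C|$ and $\vol(C)$. We discard it if $|C|<\tau n^{-2\epsilon}$. Every vertex then tells its neighbors which clusters it belongs to. The following steps run in all remaining clusters in parallel.

\paragraph{Importing Edges.}
This step is needed only for $p\geq4$. A vertex $x\notin C$ with $a_x\geq1$ neighbors in $C$ is \emph{heavy} if $a_x\tau\geq\deg(x)$, and \emph{light} otherwise. A heavy vertex divides the list of its edges to $V\setminus C$ among its neighbors in $C$, sending at most $\lceil\tau\rceil$ edges to each. A light vertex tells these neighbors that it is light.

A member of $C$ is \emph{bad} if it has more than $\tau n^{3\epsilon}$ light neighbors. Every other member learns the edges among its light neighbors by a direct query. Since a vertex lies in at most $n^{\epsilon}$ clusters, the step uses bandwidth $O(\tau n^{4\epsilon})$.

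Let $F_0$ be the set of imported edges. Each member $u$ holds $O(\tau n^{3\epsilon})\deg(u)$ of them. The cluster removes duplicates and spreads $F_0$ evenly. Let $F_1$ be the set of edges with an endpoint in $C$, each held by one such endpoint. For $p=3$, we put $F_0=\emptyset$ and no member is bad.

\paragraph{Marked Edges.}
We mark an edge if it is covered by $C$ and has an endpoint $u$ that is not bad. Let $Q$ be a $p$-clique containing such an edge. We claim that all edges of $Q$ lie in $F_0\cup F_1$. Indeed, an edge of $Q$ with no endpoint in $C$ exists only for $p\geq4$, and it joins two neighbors of $u$. It was sent in by a heavy endpoint, or else it was found by the query of $u$.

Next we count the unmarked edges. A discarded cluster covers at most
$|C|^2\leq|C|\,dn^{-2\epsilon}\leq\vol(C)n^{-2\epsilon}$ edges. In any other cluster, the light vertices satisfy $\sum_xa_x\leq2m/\tau$. For $p\geq4$ we have $\tau^2\geq n$, so the number of bad members is at most
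\[
\frac{2m}{\tau^2n^{3\epsilon}}\leq2dn^{-2\epsilon}.
\]
They are incident to at most $2dn^{-2\epsilon}|C|\leq2\vol(C)n^{-2\epsilon}$ edges covered by $C$. Since $\sum_C\vol(C)\leq2mn^{\epsilon}$, these losses add up to $O(mn^{-\epsilon})$. Theorem~\ref{thm-main} itself leaves at most $mn^{-\gamma}$ edges uncovered. This proves the last sentence of the lemma.

\paragraph{Forming Subproblems.}
Let $q$ and $q_1$ be the least powers of two with
\[
q\geq n^{1/p}\qquad\text{and}\qquad q_1\geq\max\left\{1,\sqrt{|C|/\tau}\right\}.
\]
Then $q_1\leq q$, because $|C|\leq n$. The cluster broadcasts a $(p+2)$-wise independent hash function of the identifiers. It uses the function to divide $C$ into $q_1$ \emph{inner} classes and $V\setminus C$ into $q$ \emph{outer} classes.

A \emph{subproblem} is a $p$-tuple of classes, at least two of which are inner. It contains each edge of $F_0\cup F_1$ whose endpoints lie in the classes at two different positions of the tuple. Every clique $Q$ as above has all of its edges in the subproblem formed by the classes of its vertices.

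For each pattern of inner and outer positions, the number of subproblems is at most
\[
P=q_1^2q^{p-2}=O(|C|+\tau)=O(|C|n^{2\epsilon}).
\]
So an edge of $F_1$ lies in $O(P/q_1^2)=O(\tau)$ subproblems, and an edge of $F_0$ lies in $O(P/q^2)$ subproblems. The holder of an edge makes one copy for each of them. The edges of $F_1$ give $O(\tau)$ copies per port. Since $F_0$ is spread evenly and $\vol(C)\geq d|C|$, the edges of $F_0$ give
\[
\left(\frac{m}{\vol(C)}+1\right)\cdot O\!\left(\frac{P}{q^2}\right)
=O\!\left(\frac{mn^{2\epsilon}}{dq^2}+\tau\right)=O(\tau n^{3\epsilon})
\]
copies per port.

\paragraph{Size of a Subproblem.}
Let $w=\vol(C)/(2|C|)$, so that $w\geq d/2\geq\tau/2$. Fix a clique $Q$ as above, condition on the classes of its vertices, and consider the subproblem that they form. The expected number of its edges that are disjoint from $Q$ is
\[
O\!\left(\frac{m}{q^2}+\frac{\vol(C)}{q_1^2}\right)=O(d\tau n^{\epsilon}+w\tau)=O(w\tau n^{\epsilon}).
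\]
The expected number of its edges that meet $Q$ is
\[
O\!\left(1+\frac{n}{q}+\frac{|C|}{q_1}\right)=O(n^{1-1/p})=O(\tau^2)=O(w\tau),
\]
where we used $|C|/q_1\leq\sqrt{n\tau}$ and $p\geq3$. Hence there is a threshold $S=O(w\tau n^{\epsilon})$ such that this subproblem has at most $S$ edges with probability at least $1/2$.

\paragraph{Solving the Subproblems.}
Each member $v$ hosts $\lfloor\deg(v)/w\rfloor$ \emph{machines}. There are at least $\vol(C)/w-|C|=|C|$ machines, and we number them from $0$ by a prefix sum.

The cluster computes the size of every subproblem and drops those larger than $S$. By further prefix sums, it lays the remaining subproblems out consecutively in an interval $[0,Z)$, where $Z=O(\tau n^{3\epsilon}\vol(C))$. The subproblem that starts at position $y$ is routed to machine $\lfloor y|C|/Z\rfloor$. A machine receives at most $Z/|C|+S=O(w\tau n^{3\epsilon})$ edges, and it outputs all $p$-cliques among them.

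Every instance of routing or prefix sums above has load $O(\tau n^{3\epsilon})$, and so needs bandwidth $O(\tau n^{4\epsilon})$. Each clique with a marked edge is listed with probability at least $1/2$. We run the listing with $\Theta(\log n)$ independent hash functions in parallel. Then w.h.p.\ all such cliques are listed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-clique}]
We maintain a graph $H$, an upper bound $N$ on its number of non-isolated vertices, and an upper bound $m$ on its number of edges. Initially $H=G$, $N=n$, and $m=n^2$. While $N\geq1$ and $m\geq1$, set $d=m/(Nn^{\gamma})$ and do one of the following.
\begin{itemize}
\item If $d\geq\tau$, apply Lemma~\ref{lem-phase} and delete the marked edges. The lemma applies because $m=dNn^{\gamma}\leq dn^{1+\epsilon}$. At most $Nd+O(mn^{-\gamma})=O(mn^{-\gamma})$ edges remain. Replace $m$ by $mn^{-\gamma/2}$.
\item If $d<\tau$, each vertex of degree at most $\tau n^{2\gamma}$ lists its cliques by a direct query and deletes its edges. At most $2m/(\tau n^{2\gamma})<2Nn^{-\gamma}$ non-isolated vertices remain. Replace $N$ by $Nn^{-\gamma/2}$.
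\end{itemize}
The sequence of pairs $(N,m)$ depends only on $n$, $p$, and $\epsilon$, so no global coordination is needed. After $O(1/\gamma)$ phases one of the bounds is below $1$, and $H$ has no edges. Every clique is listed no later than the phase in which it first loses an edge. The total number of rounds is $O(r/\gamma)=2^{O(1/\epsilon^2)}$.
\end{proof}

\section{Triangle Detection and Circuits}\label{sect-circuit}

\restatecircuit*

\begin{proof}
As in~\cite{DKO14,EFFKO22}, we simulate the circuit inside each cluster. Apply Theorem~\ref{thm-main}, and consider a cluster $C$ with $N=\vol(C)\leq n^2$. Its ports hold a list of $N$ edges. This list includes all three edges of every triangle that has an edge covered by $C$.

With $O(1)$ prefix sums, the cluster numbers its ports and renames the endpoints of these edges by integers in $\{1,\ldots,2N\}$. All members use the same circuit for length $N$, and its wires are dealt evenly to the ports. We give the output gate one outgoing wire.

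The gates are evaluated in order of depth, with one prefix sum per depth. Each wire entering a gate is an item named after the gate, with the value of the wire as its weight. For an input gate, the port holding the input bit supplies this item. Each wire leaving the gate is an item with the same name and weight $0$. It learns the total, which determines its value because the gate is symmetric.

The load is $O(N^{\epsilon}+\log N)=O(n^{2\epsilon})$. So the simulation takes $O(hr)$ rounds with bandwidth $O(n^{3\epsilon})$. The holder of the output wire accepts if its value is $1$.

If no cluster accepts, then no covered edge lies in a triangle. We delete the covered edges and repeat. After $O(1/\gamma)$ repetitions no edges remain.
\end{proof}

\section{Open Problems}

We have shown that polynomial bandwidth reduces decomposition, routing, and nearly optimal clique enumeration to constantly many rounds. The overlap in Theorem~\ref{thm-main} must be polynomial, but we know no reason for the factor $n^{\epsilon}$ in Theorem~\ref{thm-clique}. Can triangles be enumerated in $O(1)$ rounds with bandwidth $\tilde{O}(n^{1/3})$?

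The number of rounds needed for Theorem~\ref{thm-main} lies between $\Omega(1/\epsilon)$ and $2^{O(1/\epsilon^2)}$. The exponential comes from the growth of link lengths from one level to the next, which also limits the routing algorithms of~\cite{GKS17,GL18}. Is a polynomial dependence on $1/\epsilon$ possible? Is there a deterministic construction with constantly many rounds?

Finally, the least bandwidth for constant-round triangle detection is unknown. It cannot be subpolynomial~\cite{DW26}, and $n^{1/3+\epsilon}$ suffices. By Theorem~\ref{thm-circuit}, showing that its exponent stays bounded away from zero as the number of rounds grows would imply a circuit lower bound.

\newpage
\appendix
\section*{\huge Appendix}

\section{Rendezvous Maps}\label{sect-maps}

This appendix proves the tool on which Section~\ref{sect-router} rests.

\restatemaps*

\begin{proof}
The maps are defined in Section~\ref{subsect-hierarchy}. The symmetry property is Lemma~\ref{lem-symmetry}, the meeting property is Lemma~\ref{lem-meeting}, and the load property is Lemma~\ref{lem-load}. The cost of the construction and the lookup property are given by Lemma~\ref{lem-impl}.
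\end{proof}

\paragraph{Terminology.}
We use the parameters
\[
\lambda=\left\lceil K^{1/(L2^L)}\right\rceil,\qquad D=K\lambda,\qquad W_i=(4\lambda)^{2^i-1},\qquad\Lambda=(4\lambda)^{2^L}.
\]
They satisfy $\lambda\geq n^{2\gamma}$ and $\Lambda^L=O(K)$. They also satisfy $W_{i+1}=4\lambda W_i^2$, and $4\lambda W_i\leq\Lambda$ for $0\leq i\leq L$. We analyze the construction as a random process without a bandwidth limit, and then show that it respects the limit w.h.p.

\subsection{The Hierarchy}\label{subsect-hierarchy}

Each port picks an independent uniform key as its \emph{address}. We build multigraphs $H_0,\ldots,H_L$ on $\Omega$. Their edges are called \emph{links}, and each link is realized by a walk in $G$. Loops are allowed, and a loop makes a port its own neighbor. Let $N_i(y)$ be the set of neighbors of $y$ in $H_i$.

A port $y$ is \emph{open at level $i$} if $i<L$ and every $s\in[K]$ is the $(i+1)$th address digit of some port in $N_i(y)$. In this case, for each $s$, the port $y$ selects a link to such a neighbor. We call this link a \emph{pointer}, and denote its other end by $\varphi_i(y,s)$.

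The \emph{trajectory} of a key $\kappa$ from $(y,i)$ is defined as follows. If $y$ is open at level $i$, the trajectory moves to $(\varphi_i(y,\kappa_{i+1}),i+1)$ and continues. Otherwise it stops. Let $\last_\kappa(y,i)$ be the port at which it stops. When $\kappa$ is clear, $x_i$ denotes the port visited at level $i$ by the trajectory from $(x,0)$, if it gets that far. The port $x_i$ depends only on $\kappa_1,\ldots,\kappa_i$ and on the pointers below level $i$.

\begin{framed}
\noindent{\bf Algorithm} $\mathtt{Hierarchy}$

\medskip
\noindent For $i=0,\ldots,L$, do the following.
\begin{enumerate}
\item Each port $a$ draws $D$ fresh independent \emph{probes}. A probe of $a$ consists of a request $(x,z)$ of $a$ and an independent uniform key $\kappa$.
\item If the trajectories of $\kappa$ from $(x,0)$ and from $(z,0)$ both reach level $i$, the probe adds a link $\{x_i,z_i\}$ to $H_i$. Its walk follows the first trajectory backwards, crosses the edge of $a$ if $x$ and $z$ belong to different vertices, and then follows the second trajectory.
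\item Each port that is open at level $i$ selects its pointers. Ties are broken by the port that drew the probe and by the serial number of the probe.
\end{enumerate}
\end{framed}

The maps of Theorem~\ref{thm-maps} are
\[
h_\kappa(x)=\last_\kappa(x,0),\qquad
\Phi_\kappa(x)=\left\{\last_\kappa(y,i)\ \middle|\ x_i\text{ is defined and }y\in N_i(x_i)\right\}.
\]
A sprayed token follows the trajectory from $(x,0)$. At each level $i$ that it reaches, it sends a copy over a link to every $y\in N_i(x_i)$. That copy follows the trajectory from $(y,i)$ and makes no further copies.

We note one invariant. If $x_i$ is defined, then its address begins with $\kappa_1,\ldots,\kappa_i$. This is trivial for $i=0$. If it holds at level $i$, then the two ends of each link of $H_i$ agree in their first $i$ digits. A pointer therefore preserves these digits and sets the next one, so the invariant holds at level $i+1$.

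\begin{lemma}[Symmetry]\label{lem-symmetry}
The symmetry property holds.
\end{lemma}
\begin{proof}
Apply $g=(g_1,\ldots,g_L)$ to all addresses and to the keys of all probes. This does not change their joint distribution. By induction on $i$, the new execution has the same graph $H_i$ and the same open ports. Its pointer for the digit $g_{i+1}(s)$ is the old pointer for $s$, because ties are broken without reference to digits. So the new trajectories of $g\kappa$ are the old trajectories of $\kappa$.
\end{proof}

\subsection{Meeting}

\begin{lemma}\label{lem-few}
There is a number $\Delta=O(K\log n)$ such that, w.h.p., $|N_i(y)|\leq\Delta$ whenever $y$ is not open at level $i$.
\end{lemma}
\begin{proof}
Let $i<L$. The graph $H_i$ is determined by the probes and the first $i$ digits of the addresses. It is therefore independent of the $(i+1)$th digits. Given $H_i$, a port with more than $\Delta$ neighbors fails to be open with probability at most $K(1-1/K)^{\Delta}$. For a suitable $\Delta=O(K\log n)$, a union bound covers all ports and levels.

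For $i=L$, all neighbors of a port have the same address as the port. Since $K^L\geq|\Omega|$, w.h.p.\ no address is chosen more than $O(\log n)$ times.
\end{proof}

\begin{lemma}[Meeting]\label{lem-meeting}
The meeting property holds.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-symmetry}, the probability in question is the same for all keys. So we may take $\kappa$ to be uniform. Then $(x,z,\kappa)$ is a fresh probe of $a$.

Let $H$ be a multigraph on $\Omega$. Call a probe \emph{novel for $H$ at level $i$} if both of its trajectories reach level $i$, the ports $x_i$ and $z_i$ are not adjacent in $H$, and one of them has at most $\Delta$ neighbors in $H$.

Let $i$ be the last level that both trajectories of the fresh probe reach. One of $x_i$ and $z_i$ is not open at level $i$. If the two are adjacent in $H_i$, then
\[
h_\kappa(z)=\last_\kappa(z_i,i)\in\Phi_\kappa(x).
\]
Hence, when the conclusion of Lemma~\ref{lem-few} holds, $h_\kappa(z)\notin\Phi_\kappa(x)$ implies that the probe is novel for $H_i$ at some level $i$.

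Fix a level $i$, and condition on the addresses and on all lower levels. The probes drawn at level $i$ are independent, and the $D$ probes of $a$ are distributed like the fresh one. Let $\nu_a$ be the probability that the fresh probe of $a$ is novel for $H_i$.

Call a probe $\pi$ drawn at level $i$ \emph{solitary} if it is novel for the graph formed by all the other probes of that level. Deleting a link cannot destroy novelty. So each probe of $a$ is solitary with probability at least $\nu_a$.

On the other hand, a solitary probe gives the only link between its two ends, and one of these ends has at most $\Delta+1$ neighbors in $H_i$. Charge the probe to that end. No port is charged more than $\Delta+1$ times. Taking expectations,
\[
D\sum_{a\in\Omega}\nu_a\leq(\Delta+1)|\Omega|.
\]
We have $(\Delta+1)/D=O(\lambda^{-1}\log n)=O(n^{-2\gamma}\log n)$. Now sum over the $L+1$ levels, and add $|\Omega|$ times the failure probability of Lemma~\ref{lem-few}.
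\end{proof}

\subsection{Congestion}

\begin{lemma}[Analysis of $\mathtt{Hierarchy}$]\label{lem-congestion}
W.h.p., the following hold at every level $i$.
\begin{enumerate}
\item For every port $y$, we have $\sum_{x\in\Omega}\Prob_\kappa[x_i=y]\leq W_i$, where $\kappa$ is a uniform key.
\item Every port has at most $4DW_i\leq K\Lambda$ neighbors in $H_i$.
\item The walk of each link of $H_i$ has length at most $3^i$.
\item The probes of level $i$, including those that add no link, traverse each edge of $G$ at most $2D(1+2\Lambda)^i=O(K^3)$ times.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$. When considering the probes of level $i$, we condition on the addresses and on the lower levels.

Item~1 holds at level $0$, as $W_0=1$. A trajectory enters $(y',i+1)$ only from a port of $N_i(y')$, and only if $\kappa_{i+1}$ equals the $(i+1)$th digit of $y'$. The digit $\kappa_{i+1}$ is independent of the position at level $i$. So items~1 and~2 at level $i$ bound the sum at level $i+1$ by $4DW_i\cdot W_i/K=W_{i+1}$.

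For item~2, fix a port of a vertex $u$. In expectation it is chosen $D$ times as $z$ and $D/2$ times as $x$ by the probes of the ports of $u$. It is chosen $D/2$ more times as $x$ by the probes of the ports at the other ends of the edges of $u$. Thus, in expectation, $2D$ trajectories start at each port, with uniform keys. By item~1, at most $2DW_i$ of them visit $(y,i)$ in expectation. The probes are independent, each contributes at most $2$, and $D=n^{\Omega(1)}$. A Chernoff bound gives item~2.

For item~3, the length is at most $1+2\sum_{j<i}3^j=3^i$.

For item~4, consider a pointer of level $j<i$. The probes of level $i$ use it at most $2DW_j/K=2\lambda W_j$ times in expectation. Since $\lambda=n^{\Omega(1)}$, w.h.p.\ they use it at most $4\lambda W_j\leq\Lambda$ times. A link serves as at most two pointers, one from each end. In addition, an edge of $G$ is crossed directly by at most $2D$ probes. The number of traversals is therefore at most
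\[
2D+2\Lambda\sum_{j<i}2D(1+2\Lambda)^j=2D(1+2\Lambda)^i.
\]
This is $O(DK)=O(K^3)$.
\end{proof}

\begin{lemma}[Load]\label{lem-load}
The conclusions of Lemma~\ref{lem-congestion} imply the load property.
\end{lemma}
\begin{proof}
A spray makes at most $(L+1)K\Lambda=O(K^2)$ copies. The walk of each copy uses at most one pointer per level and one further link, so its length is $O(3^L)$. This bounds both $|\Phi_\kappa(x)|$ and the number of traversals of one spray.

Now let every port spray one token with a uniform key. The expected number of original tokens at $(y,i)$ is at most $W_i\leq\Lambda$. So the expected number of copies that start at $(y,i)$ is at most $K\Lambda^2$.

The position of a token at level $j$ depends only on the first $j$ digits of its key. As in the proof of item~1, each further level therefore multiplies the bound for the copies by at most $K\Lambda/K=\Lambda$. Hence the expected number of tokens at any pair $(y,j)$ is $O(K\Lambda^{L+2})=O(K^4)$.

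A link is used only by tokens at its ends, at most twice by each. So it is used $O(K^4)$ times in expectation. By item~4, the walks of all links traverse an edge of $G$ only $O(K^3)$ times. The product is $O(K^7)$.
\end{proof}

\subsection{Distributed Implementation}

\begin{lemma}[Implementation of $\mathtt{Hierarchy}$]\label{lem-impl}
When the conclusions of Lemma~\ref{lem-congestion} hold, the hierarchy is built in $O(3^L)$ rounds with bandwidth $O(K^3)$, and the lookup property holds.
\end{lemma}
\begin{proof}
Neighbors first exchange their identifiers and degrees, so that a vertex can sample its requests locally. A port is named by its vertex and a local number. Each end of a link stores the whole walk of the link and the address of the other end. This takes $O(1)$ words, so a message can carry its own route.

At level $i$, the vertex that draws a probe sends one token along each of the two trajectories, up to level $i$. Each token returns along its walk with the outcome. If both reached level $i$, the vertex sends the description of the new link to both of its ends. The ports then select their pointers locally. By items~3 and~4 of Lemma~\ref{lem-congestion}, this takes $O(3^i)$ rounds with bandwidth $O(K^3)$. Summing over the levels gives $O(3^L)$ rounds.

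For a lookup with key $\kappa$, define
\[
\Psi(y,i)=\left\{\last_\kappa(y',i)\ \middle|\ y'\in N_i(y)\right\}\ \cup\ \Psi\bigl(\varphi_i(y,\kappa_{i+1}),i+1\bigr),
\]
where the second set is omitted if $y$ is not open at level $i$. Then $\Phi_\kappa(x)=\Psi(x,0)$, and every set $\Psi(y,i)$ has size $O(K^2)$.

We process the levels in the order $i=L,\ldots,0$. If $y$ is not open at level $i$, then $\last_\kappa(y,i)=y$. If it is open, it obtains $\last_\kappa(y,i)$ and the second set above through its pointer. Every port $y$ then sends $\last_\kappa(y,i)$ over its links in $H_i$, after which every port knows its set $\Psi(y,i)$. The name of a port is always sent together with its string.

A link carries $O(bK^2)$ words, so an edge of $G$ carries $O(bK^5)$ words. Level $i$ takes $O(3^i)$ rounds, for a total of $O(3^L)$.
\end{proof}

\end{document}
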